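# The Boolean lattice is not Schur positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1998 Stanley asked whether the incomparability graph of the Boolean lattice $B_n$ has a Schur positive chromatic symmetric function for every $n$. A positive answer would imply Griggs' conjecture on chain partitions. We show that the answer is negative for all sufficiently large $n$. The proof gives a general numerical obstruction to Schur positivity, which also applies to subspace lattices.

## 1. Introduction

For a finite poset $P$, the chromatic symmetric function of its incomparability graph is
$$X_P=\sum x_1^{|C_1|}x_2^{|C_2|}\cdots .$$
The sum is over sequences of pairwise disjoint, possibly empty, chains with union $P$.

Let $B_n$ be the lattice of subsets of $[n]$. Griggs [Gr] conjectured that $B_n$ has a chain partition of every type dominated by the type of its symmetric chain decomposition. Stanley [St, p. 270] observed that this would follow from the next statement, which is recorded as his conjecture in [LQYZ].

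**Conjecture (Stanley).** $X_{B_n}$ is Schur positive for every $n$.

### Previous results

Stanley noted that the conjecture holds for $n\le4$. Li, Qiu, Yang and Zhang [LQYZ] answered his broader question on distributive lattices in the negative. They showed, for example, that a product of chains of sizes $a+b$ and $a$ is not Schur positive when $b\ge5$ and $a\ge(b+2)/2$. They left the Boolean case open. Li, Li, Yang and Zhang [LLYZ] verified Griggs' weaker property for $B_5$.

Recent results on claw-free graphs do not decide the question. The positivity theorems of Gasharov [Ga] and Hikita [Hi] require $P$ to be $(\mathbf3+\mathbf1)$-free, which fails for $B_n$ when $n\ge4$. The counterexamples of Matherne–Morales [MM] and Prajapati [Pr] to the claw-free conjecture concern other graphs. Nor does it suffice to find a bad subposet: $B_4$ is Schur positive, while its subposet $\mathbf3+\mathbf1$ is not. To my knowledge, no Boolean lattice was previously known to fail Schur positivity.

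### New results

**Theorem 1.** There is $n_0$ such that $X_{B_n}$ has a negative Schur coefficient for every $n\ge n_0$.

**Theorem 2.** For all but finitely many pairs $(n,q)$ with $n\ge7$ and $q$ a prime power, the lattice of subspaces of $\mathbb F_q^n$ is not Schur positive.

Both follow from one criterion. Call a finite poset *homogeneous of rank $n$* if its maximal chains have $n+1$ elements, its automorphism group is transitive on maximal chains, and it is isomorphic to its dual. The group is then transitive on the chains with any given set of ranks.

Let $b_i$ count the elements of rank $i$. For $i\ne j$, let $b_{ij}$ count the comparable pairs of ranks $i,j$, and put $b_{ii}=b_i$. Set
$$\kappa_{ij}=\frac{b_ib_j}{b_{ij}}\le\min(b_i,b_j).$$
Fix an integer $r$ with $1\le r\le n/2$. Call the ranks $r,\dots,n-r$ *inner* and the other $2r$ ranks *outer*. Use the same words for elements of these ranks. Put
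$$m=b_{r-1},\qquad \kappa=\kappa_{r-1,\,n-r+1}.$$

**Theorem 3.** There are absolute constants $\delta>0$ and $c_0\ge4$ with the following property. Let $P$ be homogeneous of rank $n$. Suppose there are $r$ and real numbers $g_0,\dots,g_n\ge1$, with $g_i=1$ for outer $i$, such that

- (i) $\sum_{i<r-1}b_i\le\delta m$;
- (ii) $\sum_{i\text{ inner}}g_i\,m/b_i\le\delta^2$;
- (iii) $\kappa_{ij}\le\kappa g_ig_j$ whenever $i\le n/2\le j$;
- (iv) $\kappa\ge c_0r^2$.

Then $X_P$ is not Schur positive.

### Method

Two of our steps resemble those that S. Wang [Wa] uses to prove positivity. The first is to expand Schur functions with a bounded number of columns in the elementary basis, using the inverse Kostka matrix [ER]. The second is to cancel terms of opposite sign by weight-preserving maps on families of chains.

Here the first step gives an inequality that every Schur positive polynomial must satisfy (§2). It is an approximate form of Laguerre's inequality for real-rooted polynomials. The second step shows that the length generating function of a suitable random chain is a perfect square plus a small remainder (§§3–5). The remainder is positive at a zero of the square, and this violates the inequality.

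Several ideas are borrowed. The connection between Schur positivity and real roots appears in [St]. Formula (2) below is a dual form of the binomial formula of Okounkov and Olshanski [OO]. The induction in Lemma 6 follows the proof of the Lovász local lemma. The switching in Lemma 7 is of the kind used for matchings by Heilmann and Lieb [HL] and for Gibbs measures by van den Berg [vdB].

## 2. An inequality for Schur positive polynomials

Write $D=y\,\frac{d}{dy}$ and $(x)_a=x(x-1)\cdots(x-a+1)$.

Besides standard facts on symmetric functions, we use the tableau formula for shifted Schur polynomials [OO, Theorem 11.1]. For a partition $\nu$ with at most $c$ rows,
$$\frac{\det\big[(x_i+c-i)_{\nu_j+c-j}\big]_{i,j=1}^c}{\det\big[(x_i+c-i)_{c-j}\big]_{i,j=1}^c}
=\sum_U\prod_{\square\in\nu}\big(x_{U(\square)}-\operatorname{ct}\square\big).\tag{1}$$
Here $U$ runs over the fillings of $\nu$ by $1,\dots,c$ that weakly decrease along rows and strictly decrease down columns. The content $\operatorname{ct}\square$ is the column index minus the row index.

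**Proposition 4.** Let $H(x_1,\dots,x_k)\neq0$ be Schur positive, homogeneous of degree $N$, and of degree at most $c$ in each variable. Assume $c,k\ge2$ and $N+c^2\le4k$. Choose an exponent vector $(L_1,\dots,L_k)$ with probability proportional to its coefficient in $H$. Then for $y<0$ and $B\ge1+3|y|$,
$$\mathbb E\big[(L_1-L_2)^2y^{L_1+L_2}\big]\le 4Be^{8B}\,\frac{c^2}{k}.$$

*Proof.* The distribution is a convex combination of those attached to Schur polynomials. So we may assume $H=s_\lambda$, where $\lambda$ has at most $k$ rows and at most $c$ columns. Put
$$\Psi(s,t)=\mathbb E\big[s^{L_1}t^{L_2}\big]=\frac{s_\lambda(s,t,1^{k-2})}{s_\lambda(1^k)},\qquad \xi=s-1,\quad\eta=t-1.$$

In determinantal form, the inverse Kostka expansion is
$$s_\lambda=\sum_{\pi\in S_c}\operatorname{sgn}(\pi)\prod_{i=1}^ce_{\lambda'_i-i+\pi(i)}.$$
Its nonzero terms correspond to the special rim hook tabloids of shape $\lambda'$. With $l_i=\lambda'_i+c-i$, it says that $s_\lambda(s,t,1^{k-2})$ is the coefficient of $u_1^{l_1}\cdots u_c^{l_c}$ in
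$$\prod_{i<j}(u_i-u_j)\prod_{j=1}^c(1+su_j)(1+tu_j)(1+u_j)^{k-2}.$$

Set $z_j=u_j/(1+u_j)$ and $Q=k+c-1$. This product equals
$$\prod_j(1+u_j)^Q\prod_{i<j}(z_i-z_j)\prod_j(1+\xi z_j)(1+\eta z_j).$$
By the dual Cauchy identity, it therefore equals
$$\prod_j(1+u_j)^Q\sum_{\nu\subseteq(2^c)}s_{\nu'}(\xi,\eta)\det\big[z_i^{\nu_j+c-j}\big].$$

For $0\le a,l\le Q$, the coefficient of $u^l$ in $u^a(1+u)^{Q-a}$ is $\binom Ql(l)_a/(Q)_a$. Also
$$\prod_j\frac{(Q)_{\nu_j+c-j}}{(Q)_{c-j}}=\prod_{\square\in\nu}(k-\operatorname{ct}\square).$$
Extract the coefficient, divide by the term $\nu=\varnothing$, and apply (1). The result is
$$\Psi(s,t)=\sum_{\nu\subseteq(2^c)}s_{\nu'}(\xi,\eta)\sum_U\prod_{\square\in\nu}\frac{\lambda'_{U(\square)}-\operatorname{ct}\square}{k-\operatorname{ct}\square}.\tag{2}$$

Let $p_j=\lambda'_j/k\in[0,1]$ and $F(s)=\prod_{j=1}^c(1-p_j+p_js)$. Since $1-c\le\operatorname{ct}\square\le1$, each fraction in (2) differs from $p_{U(\square)}$ by at most $c/k$. Replacing every fraction by $p_{U(\square)}$ turns (2) into $F(s)F(t)$, again by the dual Cauchy identity. Hence, for complex $\xi,\eta$ with $|\xi|,|\eta|\le B$,
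$$|\Psi(s,t)-F(s)F(t)|\le\prod_j\big(1+(p_j+c/k)B\big)^2-\prod_j(1+p_jB)^2\le 2Be^{8B}\frac{c^2}{k}.\tag{3}$$
The last step uses the mean value theorem and $\sum_j(p_j+c/k)\le4$.

Take $s=ye^\zeta$ and $t=ye^{-\zeta}$, so that (3) holds for $|\zeta|\le1$. The second derivative of $\Psi$ at $\zeta=0$ is the expectation in the proposition. The second derivative of $F(s)F(t)$ at $\zeta=0$ is
$$2\big(F\,D^2F-(DF)^2\big)(y)=2y\sum_jp_j(1-p_j)\prod_{i\ne j}(1-p_i+p_iy)^2\le0.$$
Cauchy's estimate, applied to (3), finishes the proof. ∎

## 3. Packings by long chains

In §§3–5, $P$ satisfies (i)–(iv). **Every constant implied by $O(\cdot)$ in these sections is absolute; in particular it does not depend on $\delta$ or $c_0$.** We take $\delta$ sufficiently small and choose $c_0$ at the end.

Let $E$ be the set of outer elements and $N=|E|$. By (i) and self-duality, $N\le3m$. For $S\subseteq P$, put $L(S)=|S\cap E|$.

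A *core* is a chain consisting of one element of each inner rank. A *long chain* is a chain containing a core. A *packing* is a set of pairwise disjoint long chains that covers $E$. Every packing has at least $m$ chains. Define
$$H_k(x_1,\dots,x_k)=\sum x_1^{L(M_1)}\cdots x_k^{L(M_k)},$$
summed over all orderings $(M_1,\dots,M_k)$ of all packings with $k$ chains.

**Lemma 5.** If $X_P$ is Schur positive, so is every $H_k$.

*Proof.* Assume $H_k\ne0$ and put $a=n-2r+1$. Any $k$ disjoint chains cover at most $ka+N$ elements, with equality exactly when they form a packing. Let $j=|P|-ka-N\ge0$. The coefficient of $z_1\cdots z_j$ in $X_P(x_1,\dots,x_k,z_1,\dots,z_j)$ is therefore
$$j!\,(x_1\cdots x_k)^aH_k.$$
This is Schur positive by the branching rule. In $k$ variables we have $(x_1\cdots x_k)^as_\lambda=s_{\lambda+(a^k)}$, so $H_k$ is Schur positive. ∎

### Weights

Put
$$K=m/\delta,\qquad\varepsilon=\kappa/K\le\delta,\qquad J_0=\{r-1,\,n-r+1\}.$$
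Let $\Gamma$ be the number of cores. For outer $i$, let $h_i$ be the number of elements of rank $i$ that extend a given core to a chain. For outer $v$ of rank $i$, set $\pi_v=b_i/(Kh_i)$. Give a long chain $M$ the weight
$$w(M)=\frac K\Gamma\prod_{v\in M\cap E}\pi_v.$$
The weight of a family of chains is the product of their weights. Since a packing covers each element of $E$ exactly once, **its weight depends only on its number of chains**.

From now on, $M$, $C$ and $C'$ denote long chains. An outer element $v$ of rank $i$ extends $\Gamma h_i/b_i$ cores, so
$$\sum_{M\cap E=\{v\}}w(M)=1.\tag{4}$$
Let $W_J$ be the total weight of the long chains whose set of outer ranks is $J$. Each core has at most $\prod_{i\in J}h_i$ such extensions. Thus
$$W_J\le K\prod_{i\in J}\frac{b_i}K,\qquad\text{with equality if }J\subseteq J_0.\tag{5}$$

Define
$$a_i=\begin{cases}2b_i/K,&i\text{ outer},\\1,&i\text{ inner},\end{cases}
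\qquad
d_i=\frac{Ka_i}{b_i}=\begin{cases}2,&i\text{ outer},\\K/b_i,&i\text{ inner}.\end{cases}$$
Write $d(u)=d_i$ and $g(u)=g_i$ when $u$ has rank $i$. By (i) and (ii),
$$\sum_{i\text{ inner}}d_ig_i\le\delta,\qquad
\theta:=\prod_{i\text{ outer}}(1+a_i)\le e^{6\delta},\qquad
\sigma:=\sum_ia_id_ig_i\le13\delta.\tag{6}$$
We may assume $\theta\le2$, $\theta\delta\le\frac12$ and $\theta\sigma\le\frac12$.

Sum (5) over $J$ and use transitivity. For any $u$, and for distinct comparable $u,u'$ of ranks $i,j$, this gives
$$\sum_M2^{L(M)}w(M)\le\theta K,\qquad
\sum_{M\ni u}2^{L(M)}w(M)\le\theta d(u),\tag{7}$$
$$\sum_{M\ni u,u'}2^{L(M)}w(M)\le\frac{\theta Ka_ia_j}{b_{ij}}.\tag{8}$$

### Deleting elements

For $S\subseteq P$, let $\Omega(S)$ consist of the sets of pairwise disjoint long chains that avoid $S$ and cover $E\setminus S$. Let $Z(S)$ be the total weight of $\Omega(S)$.

We repeatedly use the following identity. If $M_1,\dots,M_j$ are pairwise disjoint and avoid $S$, then the members of $\Omega(S)$ containing all of them have total weight
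$$w(M_1)\cdots w(M_j)\,Z(S\cup M_1\cup\dots\cup M_j).\tag{9}$$

**Lemma 6.** We have $Z(\varnothing)>0$. The ratios $\rho(S)=Z(S)/Z(\varnothing)$ satisfy:

- (a) $\rho(S)\le2^{L(S)}$ for all $S\subseteq P$.
- (b) $0\le\rho(S)-\rho(S\cup\{u\})\le2^{L(S)}\theta d(u)$ for all $S$ and all inner $u$.
- (c) $\rho(S)=1+O(\delta)$ if $S$ is a chain with $L(S)\le2$.

*Proof.* Adding inner elements to $S$ cannot increase $Z(S)$. Call $S\subseteq E$ *good* if
$$Z(S\cup U)\le2^{L(U)}Z(S)\quad\text{for all }U\subseteq P.$$
Thus $E$ is good.

Suppose $S$ is good, $I$ is a set of inner elements, and $u$ is inner. By (9) and (7),
$$Z(S\cup I)-Z(S\cup I\cup\{u\})\le\sum_{M\ni u}w(M)Z(S\cup I\cup M)\le\theta d(u)Z(S).\tag{10}$$
If $I$ is a chain of inner elements, add its elements one at a time and use (6) to get
$$Z(S\cup I)\ge(1-\theta\delta)Z(S).\tag{11}$$

Now let $S\subsetneq E$, and assume every larger subset of $E$ is good. For $v\in E\setminus S$,
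$$Z(S)=\sum_{M\ni v,\ M\cap S=\varnothing}w(M)Z(S\cup M).$$
For a lower bound, keep only the terms with $M\cap E=\{v\}$, and apply (4) and (11) to $S\cup\{v\}$. For an upper bound, use $Z(S\cup M)\le2^{L(M)-1}Z(S\cup\{v\})$ and (7). This gives
$$(1-\theta\delta)Z(S\cup\{v\})\le Z(S)\le\theta Z(S\cup\{v\}).\tag{12}$$
In particular $Z(S\cup\{v\})\le2Z(S)$ for every such $v$, and it follows that $S$ is good.

By induction, every subset of $E$ is good. The empty family shows $Z(E)\ge1$, so $Z(\varnothing)>0$ by (12). Part (a) says that $\varnothing$ is good. Part (b) follows from (10) and (a). Part (c) follows from (11) and (12). ∎

## 4. Cancellation

Define a symmetric matrix indexed by $P$ by
$$\tau(u,u')=\sum_{M\ni u,u'}2^{L(M)}w(M)\quad(u\ne u'),\qquad\tau(u,u)=0.$$
For its matrix powers, write $\tau^t(S,T)=\sum_{u\in S,\,u'\in T}\tau^t(u,u')$. By (8), if $u,u'$ have ranks $i,j$, then
$$\tau(u,u')\le\frac{\theta d_id_j\kappa_{ij}}K,\qquad
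\sum_{v\text{ of rank }j}\tau(u,v)\le\theta d_ia_j.\tag{13}$$

Let $S,T\subseteq P$ be disjoint. Consider a pair of families in $\Omega(S\cup T)\times\Omega(\varnothing)$ or in $\Omega(S)\times\Omega(T)$. Color the chains of the first family red and those of the second blue. Form the graph whose nodes are these colored chains, with intersecting chains adjacent.

Call the pair *linked* if some component contains both a chain meeting $S$ and a chain meeting $T$. Let $A_+$ and $A_-$ be the total weights of the linked pairs in the first and second product respectively, each divided by $Z(\varnothing)^2$.

**Lemma 7.** We have $\rho(S\cup T)-\rho(S)\rho(T)=A_+-A_-$. Moreover,
$$A_+\le2^{L(S\cup T)}\sum_{t=1,3,\dots}\tau^t(S,T),\qquad
A_-\le2^{L(S\cup T)}\sum_{t=2,4,\dots}\tau^t(S,T).$$

*Proof.* Given an unlinked pair, exchange the colors in every component that meets $T$. Chains of one color remain pairwise disjoint. Chains meeting $T$ change color, and chains meeting $S$ do not. Every element of $E\setminus(S\cup T)$ remains covered in both colors.

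This operation is therefore a weight-preserving involution exchanging the unlinked pairs of the two products. These pairs cancel in $Z(S\cup T)Z(\varnothing)-Z(S)Z(T)$, which proves the identity.

In a linked pair, take a shortest path $M_1,\dots,M_t$ from a chain meeting $S$ to a chain meeting $T$. Its colors alternate, and $M_1$ is blue. The last chain is blue in the first product and red in the second. So $t$ is odd in the first case and even in the second. Choose
$$u_0\in S\cap M_1,\qquad u_p\in M_p\cap M_{p+1}\ \ (0<p<t),\qquad u_t\in M_t\cap T.$$
Every element lies in at most two nodes, and elements of $S\cup T$ lie in at most one. Since also $S\cap T=\varnothing$, we have $u_{p-1}\ne u_p$ for all $p$.

By (9) and Lemma 6(a), the pairs containing a prescribed such path have total weight at most
$$Z(\varnothing)^2\,2^{L(S\cup T)}\prod_{p=1}^t2^{L(M_p)}w(M_p).$$
Summing over the $u_p$ and the $M_p$ gives both bounds. ∎

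For a long chain $C$, let $C^-$ and $C^+$ be its parts of rank less than $n/2$ and greater than $n/2$ respectively. Put
$$\Delta(C)=\rho(C)-\rho(C^-)\rho(C^+).$$

**Lemma 8.** For every long chain $C$,
$$|\Delta(C)|\le O(\varepsilon)\,2^{L(C)}\big(L(C^-)+\delta\big)\big(L(C^+)+\delta\big).\tag{14}$$
If the set of outer ranks of $C$ is $J_0$, then
$$\Delta(C)\ge(1-O(\delta))\,\varepsilon.\tag{15}$$

*Proof.* Let $u\in C^-$, $u'\in C^+$ and $t\ge1$. We claim that
$$\tau^t(u,u')\le\varepsilon\,\theta^t\sigma^{t-1}\,d(u)g(u)\,d(u')g(u').\tag{16}$$
Fix the ranks $i_0,\dots,i_t$ of a sequence $u=u_0,\dots,u_t=u'$. There is an index $s$ with $i_{s-1}<n/2\le i_s$. By (13) and (iii),
$$\tau(u_{s-1},u_s)\le\theta\varepsilon\,d_{i_{s-1}}g_{i_{s-1}}d_{i_s}g_{i_s}.$$
Use this bound for that one factor. Then sum over $u_{s-1},\dots,u_1$ in that order, and over $u_s,\dots,u_{t-1}$ in that order, using the second bound in (13). Since all $g_i\ge1$, the result is at most
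$$\varepsilon\,\theta^t\,d_{i_0}g_{i_0}\,d_{i_t}g_{i_t}\prod_{p=1}^{t-1}a_{i_p}d_{i_p}g_{i_p}.$$
Summing over the intermediate ranks proves (16). By (6), it follows that
$$\tau^t(C^-,C^+)\le\varepsilon\,\theta^t\sigma^{t-1}\big(2L(C^-)+\delta\big)\big(2L(C^+)+\delta\big).\tag{17}$$

If $n$ is odd, then $C=C^-\cup C^+$. If $n$ is even, $C$ has one more element, of rank $i=n/2$. Hypothesis (iii) gives $b_i=\kappa_{ii}\le\kappa g_i^2$, so
$$d_i=K/b_i\le\varepsilon(d_ig_i)^2\le\varepsilon\delta^2.$$
In either case, Lemma 6(b) gives
$$|\rho(C)-\rho(C^-\cup C^+)|\le2^{L(C)}\theta\varepsilon\delta^2.\tag{18}$$
Now (14) follows from (17), (18) and Lemma 7 with $S=C^-$ and $T=C^+$.

For (15), write $C\cap E=\{v,v'\}$. Only $t\ge2$ contributes to the bound on $A_-$, so $A_-=O(\delta\varepsilon)$. A pair in the first product is linked whenever its blue family has a chain $M$ with $M\cap E=\{v,v'\}$. These events are disjoint for different $M$. By Lemma 6(c), transitivity and (5),
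$$A_+\ge\rho(C^-\cup C^+)\sum_{M\cap E=\{v,v'\}}w(M)\rho(M)
=(1+O(\delta))\frac{m^2/K}{b_{r-1,\,n-r+1}}=(1+O(\delta))\,\varepsilon.$$
Together with (18), this proves (15). ∎

## 5. Proof of Theorem 3

Throughout this section, $y$ is real and $|y|\le2/\delta$. Then $|y|b_i/K\le2b_i/m$. The sum of $b_i/m$ over the outer ranks is at most $3$, and the sum over the outer ranks not in $J_0$ is at most $2\delta$. Hence, for any absolute constant $\beta$,
$$\sum_J\prod_{i\in J}\frac{\beta|y|b_i}K=O(1),\qquad
\sum_{J\not\subseteq J_0}\prod_{i\in J}\frac{\beta|y|b_i}K=O(\delta),\tag{19}$$
where $J$ runs over sets of outer ranks. A fixed polynomial factor in $|J|$ can be absorbed by increasing $\beta$.

### Step 1: a square plus a remainder

Put
$$G(y)=\sum_Cw(C)\rho(C)y^{L(C)},\qquad R(y)=\frac1K\sum_Cw(C)\Delta(C)y^{L(C)}.$$
For a core $\gamma$, let
$$f(y)=\sum_\alpha\rho(\alpha\cup\gamma^-)\prod_{v\in\alpha}(\pi_vy),$$
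where $\alpha$ runs over the chains of outer elements below $\gamma$, including the empty chain.

Automorphisms and anti-automorphisms of $P$ preserve $w$ and $\rho$. So $f$ does not depend on $\gamma$, and it equals the analogous polynomial formed from $\gamma^+$ and the chains above $\gamma$. The lower and upper extensions of a core can be chosen independently. We therefore have the exact identity
$$G=K(f^2+R).\tag{20}$$

By Lemma 6(c), the empty chain contributes $1+O(\delta)$ to $f(y)$. The single elements of rank $r-1$ contribute $(1+O(\delta))\delta y$ in total. All other terms are bounded by Lemma 6(a) and (19). Thus
$$f(y)=1+\delta y+O(\delta),\qquad Df(y)=\delta y+O(\delta).$$
By the intermediate value theorem, there is $y_0\in(-2/\delta,0)$ with
$$f(y_0)=0,\qquad\delta y_0=-1+O(\delta),\qquad Df(y_0)=-1+O(\delta).\tag{21}$$

By (5), (14) and (19), each of $R(y_0)$, $DR(y_0)$ and $D^2R(y_0)$ is $O(\varepsilon)$. To bound $R(y_0)$ from below, group the chains by their set $J$ of outer ranks.

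- The sets $J\not\subseteq J_0$ contribute $O(\delta\varepsilon)$, by (14) and (19).
- The sets $J\subsetneq J_0$ contribute $O(\delta\varepsilon)$, since one of the last two factors in (14) equals $\delta$.
- The set $J_0$ contributes at least $(1-O(\delta))\,\varepsilon\,\delta^2y_0^2$, by (5) and (15).

Hence $R(y_0)\ge(1-O(\delta))\varepsilon$. Now use (20), (21) and $\varepsilon\le\delta$. At $y=y_0$ we obtain
$$\begin{aligned}
2\big(G\,D^2G-(DG)^2\big)&=2K^2\big(2R\,(Df)^2+R\,D^2R-(DR)^2\big)\\
&\ge(4-O(\delta))K^2\varepsilon\ \ge\ 3K\kappa.
\end{aligned}\tag{22}$$
We now fix $\delta$ small enough for all the estimates above.

### Step 2: two chains of a random packing

Choose a packing $\omega$ with probability proportional to its weight. Abbreviate $L=L(C)$ and $L'=L(C')$, and define
$$\Lambda=\mathbb E\sum_{\substack{C,C'\in\omega\\C\ne C'}}(L-L')^2y_0^{L+L'},$$
where the pairs are ordered. By (9),
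$$\Lambda=\sum_{C\cap C'=\varnothing}w(C)w(C')\,\rho(C\cup C')\,(L-L')^2y_0^{L+L'}.$$
The left side of (22) is the same sum taken over all pairs, with $\rho(C)\rho(C')$ in place of $\rho(C\cup C')$. For every pair,
$$\big|\mathbf 1_{C\cap C'=\varnothing}\,\rho(C\cup C')-\rho(C)\rho(C')\big|\le2^{L+L'}\sum_{t\ge0}\tau^t(C,C').$$
For disjoint chains this is Lemma 7. For intersecting chains it follows from Lemma 6(a), because $\tau^0(C,C')=|C\cap C'|\ge1$.

Since $(L-L')^2\le4^{L+L'}$, the two sums differ by at most
$$\sum_{t\ge0}\langle\varphi,\tau^t\varphi\rangle,\qquad\text{where }\ \varphi(u)=\sum_{C\ni u}w(C)(8|y_0|)^{L(C)}.$$
By transitivity, (5) and (19), we have $\varphi(u)=O(d(u))$ for inner $u$ and $\varphi(u)=O(|y_0|)$ for outer $u$. Thus $\varphi\le O(1/\delta)\,d$ pointwise.

By (13), $\tau d\le\theta\sigma d\le d/2$ pointwise. Also
$$\langle d,d\rangle=K\sum_ia_id_i\le13\delta K.$$
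The two sums therefore differ by $O(K/\delta)$, and (22) gives
$$\Lambda\ge K\big(3\kappa-O(1/\delta)\big).\tag{23}$$

### Step 3: the contradiction

Suppose $X_P$ is Schur positive. Condition on $|\omega|=k$, for any $k$ of positive probability. Then $\omega$ is uniform among the packings with $k$ chains. If we order its chains uniformly at random, their $L$-values have the distribution attached to $H_k$ in Proposition 4.

By Lemma 5, $H_k$ is Schur positive. It has total degree $N$, and degree at most $c=2r$ in each variable. Hypothesis (iv) gives
$$k\ge m\ge\kappa\ge4r^2.$$
Since $N\le3m$, we have $N+c^2\le4k$. So Proposition 4 applies with $y=y_0$ and $B=1+6/\delta$.

Multiply its bound by $k(k-1)$ and average over $k$. By Lemma 6(a) and (7), $\mathbb E|\omega|=G(1)\le2K$. Hence
$$\Lambda\le16Be^{8B}r^2\,\mathbb E|\omega|\le32Be^{8B}r^2K.$$
Comparing this with (23) gives
$$3\kappa\le32Be^{8B}r^2+O(1/\delta).$$
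Since $\delta$ is fixed, this contradicts (iv) when $c_0$ is a sufficiently large absolute constant. ∎

## 6. Boolean lattices and subspace lattices

Both kinds of lattice are homogeneous. For $0\le i,j\le n/2$, write $\kappa(i,j)=\kappa_{i,n-j}$. This is symmetric in $i,j$ by self-duality. The formulas below show that it is nondecreasing in $j$, and hence in both variables.

We will choose $g_{n-i}=g_i$. To verify (iii), it then suffices to prove
$$\kappa(i,j)\le\kappa g_ig_j\qquad\text{for }r-1\le j\le i\le n/2.\tag{24}$$

### Proof of Theorem 1

Here
$$b_i=\binom ni,\qquad\kappa(i,j)=\binom ni\Big/\binom{n-j}i.$$
Take $r=\lfloor n^{2/3}\rfloor$, and put $g_i=(b_i/m)^{2/3}$ for $r-1\le i\le n-r+1$. Let $n\to\infty$.

We have $2^{r-1}\le m\le n^r=e^{o(n)}$. Therefore, for large $n$,
$$b_i\ge2^{n/4}\ge m^4\qquad(n/4<i\le n/2).$$
Also $b_{i+1}/b_i\ge3$ whenever $i+1\le n/4$.

*Condition (i).* For $i\le r$ we have $b_{i-1}/b_i=O(r/n)$. Thus $\sum_{i<r-1}b_i/m=O(r/n)\to0$.

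*Condition (ii).* Summing a geometric series up to rank $n/4$, and using symmetry, gives
$$\sum_{i\text{ inner}}g_i\frac m{b_i}=\sum_{i\text{ inner}}\Big(\frac m{b_i}\Big)^{1/3}\le O\big((r/n)^{1/3}\big)+\frac nm\longrightarrow0.$$

*Condition (iii).* We check (24). If $i>n/4$, then
$$\kappa(i,j)\le b_j\le b_j\,b_i^{1/3}m^{-4/3}\le g_ig_j\le\kappa g_ig_j.$$
If $i\le n/4$, start from $(r-1,r-1)$, where equality holds, and increase one coordinate at a time. A step from $(a,b)$ to $(a+1,b)$, with $a+1,b\le n/4$, multiplies $\kappa(a,b)$ by
$$\frac{n-a}{n-a-b}\le2.$$
It multiplies $g_a$ by at least $3^{2/3}>2$. So the inequality is preserved. Steps in the other coordinate are symmetric.

*Condition (iv).* We have
$$\kappa=\prod_{t=0}^{r-2}\frac{n-t}{n-r+1-t}\ge\Big(1-\frac{r-1}n\Big)^{-(r-1)}\ge e^{(r-1)^2/n}.$$
This exceeds $c_0r^2$ for large $n$.

Theorem 3 now applies. ∎

### Proof of Theorem 2

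Here $b_i$ is a Gaussian binomial coefficient. Since $\prod_{t\ge1}(1-2^{-t})^{-1}<4$, we have
$$q^{i(n-i)}\le b_i\le4q^{i(n-i)},\qquad
q^{ij}\le\kappa(i,j)=\prod_{t=0}^{i-1}\frac{q^{n-t}-1}{q^{n-j-t}-1}\le4q^{ij}.$$
Take $s=\lfloor n/7\rfloor\ge1$ and $r=s+1$, so that $\kappa\ge q^{s^2}$. Put $g_i=g_{n-i}=4q^{(i^2-s^2)/2}$ for $s<i\le n/2$.

Inequality (24) is an equality when $i=j=s$. In all other cases,
$$\kappa(i,j)\le4q^{(i^2+j^2)/2}\le\kappa g_ig_j.$$
This proves (iii).

For $i<s$ we have $b_i/m\le4q^{-(s-i)n/2}$. For $s<i\le n/2$,
$$g_i\frac m{b_i}\le16\,q^{-(i-s)\left(n-3(i+s)/2\right)}\le16\,q^{-(i-s)n/28}.$$
So (i) and (ii) hold once $q^n$ is large enough. Condition (iv) holds once $q^{s^2}\ge c_0(s+1)^2$. These requirements exclude only finitely many pairs $(n,q)$ with $n\ge7$. ∎

### Scope

The constants are effective, but the resulting $n_0$ is very large. The proof does not identify a particular negative coefficient or the smallest counterexample. Griggs' conjecture is not decided here, and neither is the intermediate "strongly nice" property proposed in [LLYZ]. Theorem 1 shows that neither can be established for large $n$ through Schur positivity of $X_{B_n}$.
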